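\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ave}[1]{\langle #1\rangle}

\begin{document}

\title{Quantum Chaos without Fourier's Law in a Spin Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the steady heat current of a quantum Ising chain between two stochastic baths. We prove that an arbitrarily weak impurity with exponentially decaying tails gives the infinite-length spectrum random-matrix statistics, while the current stays close to its ballistic value, which we find in closed form. An equally weak impurity makes the spectrum Poissonian for any field direction, without changing the Green--Kubo conductivity. Level statistics therefore do not decide whether Fourier's law holds.
\end{abstract}

\maketitle

Which property of the microscopic motion is responsible for Fourier's law $J=-\kappa\nabla T$ is an old question of statistical mechanics \cite{blr}. For quantum systems, Mej\'{\i}a-Monasterio, Prosen and Casati \cite{mpc} proposed an answer. They simulated an Ising chain of $L\le 20$ spins in a tilted field, coupled to two baths. They found $J\propto 1/L$ where the level statistics follow random matrix theory and $J\propto L^0$ where they do not, and concluded that normal conduction begins with quantum chaos. Later numerical work has put this link in doubt. Spin transport appears diffusive in the integrable easy-axis XXZ chain \cite{zn11}, and a single defect makes the XXZ spectrum look chaotic \cite{santos,barisic}. For that defect model Ref.~\cite{barisic} reported incoherent transport, whereas Brenes {\it et al.} \cite{brenes} found a ballistic steady current (see also \cite{zn20}). The latter work, which is the closest to ours, compares spectra at $L=16$ with currents at $L\le100$, so it cannot settle what happens as $L\to\infty$. On the analytical side, random-matrix behavior is known for the form factor of a kicked chain \cite{bkp} and of a static local Hamiltonian \cite{ippoliti}, and it has been found in selected sectors of an integrable chain \cite{pozsgay}. We know of no proof that a spin chain can have both a chaotic spectrum and a ballistic steady current. In this paper we give one.

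We start from the integrable point of the chain of Ref.~\cite{mpc} and add a weak impurity. The level statistics turn out to be completely unstable: an impurity of arbitrarily small norm can make them GOE, GUE or Poisson, and a random impurity makes them GUE with no tuning. The current is stable: any perturbation changes it by at most a constant times its total strength, uniformly in $L$. Together these facts give chains that are chaotic, by the criterion of Ref.~\cite{mpc}, and ballistic at all large lengths.

The Hamiltonian is $\mathcal H=\mathcal H_0+W$, with
\begin{equation}\label{H}
\mathcal H_0=-Q\sum_{n=0}^{L-2}\sigma^z_n\sigma^z_{n+1}+h\sum_{n=0}^{L-1}\sigma^x_n ,
\end{equation}
where $Q,h>0$ and $\hbar=k_{\rm B}=1$. The perturbation is a sum $W=\sum_X W_X$ of arbitrary Hermitian operators acting on intervals $X$ of sites. We measure its total strength by
\begin{equation}
\|W\|_*=\sum_X |X|\,\|W_X\| .
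\end{equation}
The tilted-field chain is the case $W=h_z\sum_n\sigma^z_n$.

To define an impurity, grow nested intervals $X_1\subset X_2\subset\cdots$, with $|X_n|=n$, alternately to the left and to the right of a central spin. The chain of length $L$ occupies $X_L$. An {\em impurity} is a perturbation $W=\sum_{n\le L}W_n$ in which $W_n$ acts on $X_n$ and does not depend on $L$. If $\|W_n\|\le\delta e^{-\mu n}$, then $\|W\|_*=O(\delta)$ uniformly in $L$.

We first discuss the spectrum. Let $g_i$ be the gaps between consecutive levels, of which there are $N=2^L$. We say that the chain has GOE, GUE or Poisson {\em statistics} if, for every $k$, the histogram of the vectors $(g_{i+1}/g_i,\dots,g_{i+k}/g_i)$ over the whole spectrum converges weakly, as $L\to\infty$, to the bulk law of that ensemble. Such ratios need no unfolding \cite{oh}. Our proofs also give the convergence of the unfolded spacing distribution $P(s)$. In the next two results $\mathcal H_0$ may be replaced by any chain with bounded finite-range couplings, including the tilted-field one.

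\medskip\noindent{\bf Result 1.} {\em Let $\delta>0$ and $0<\mu<\ln2$. For each of the three statistics there is an impurity with $\|W_n\|\le\delta e^{-\mu n}$ that gives the chain those statistics. If $\mathcal H_0$ is real, the impurity can be taken real.}
\medskip

The proof rearranges levels by hand, in the spirit of Ref.~\cite{crehan}. Fix positive numbers $g^*_1,g^*_2,\dots$ whose running histograms converge to the desired laws and whose running mean tends to $1$. By the strong law of large numbers, one almost surely obtains such a sequence by joining independent strings of $1,2,3,\dots$ consecutive gaps of the limiting point process.

Suppose that $W_1,\dots,W_{n-1}$ have been chosen, and let $K$ be the resulting Hamiltonian on $X_n$. Cut the energy axis into bins of width $\epsilon=\delta e^{-\mu n}$. If the bin $[e,e+\epsilon)$ holds $p$ levels of $K$, counted with multiplicity, move them to
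\[
e+\epsilon\,\frac{g^*_1+\dots+g^*_i}{g^*_1+\dots+g^*_{p+1}},\qquad i=1,\dots,p,
\]
keeping a fixed orthonormal eigenbasis, which is real if $K$ is. Let $W_n$ be the change in $K$, so that $\|W_n\|\le\epsilon$. Since $\|K\|=O(n)$, only $O(ne^{\mu n})=o(2^n)$ bins are occupied. Thus, for any fixed $p_0$ and $k$, all but $o(2^n)$ levels lie in bins with $p\ge p_0$ and more than $k+1$ places from the ends of their bin. There the gaps are proportional to the $g^*_i$. This proves Result 1, and it gives $P(s)$ if each bin is unfolded by its mean spacing.

The bound $\|W_n\|\le\epsilon$ survives any rotation of the eigenbasis within each bin. The eigenvectors can therefore also be made random within narrow energy shells, as in Deutsch's model of thermalization \cite{deutsch}.

One might suspect that such an impurity is too contrived to be informative. However, chaos also appears with no tuning at all. Let $G_n$ be independent GUE matrices on $X_n$, with entries of variance $2^{-n}$.

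\medskip\noindent{\bf Result 2.} {\em Let $\delta>0$, $0<\mu<\frac12\ln2$ and $W_n=\delta e^{-\mu n}G_n$. Then the chain has GUE statistics, the histograms converging in probability.}
\medskip

This impurity is a version of the ultrametric ensemble \cite{for} and of the models of an ergodic inclusion \cite{avalanche}, for which $\mu=\frac12\ln2$ is the predicted threshold. For the real ultrametric ensemble, Ref.~\cite{vsw} proves Wigner--Dyson statistics in the range corresponding to $\mu<\frac14\ln2$, in windows where the density of states is assumed positive. The universality theorems of Refs.~\cite{lsy,cnv} assume a regular density of states on small scales, which is not known for an interacting chain. We therefore need a statement with no such assumption.

\medskip\noindent{\bf Lemma.} {\em Fix $0<\nu<1$. Let $V$ be any Hermitian $N\times N$ matrix with $\|V\|\le(\ln N)^2$, let $G$ be a GUE matrix with entries of variance $1/N$, and let $N^{\nu-1}\le\theta\le1$. As $N\to\infty$, the levels of $V+\sqrt\theta\,G$ have GUE statistics in probability, uniformly in $V$ and $\theta$.}
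\medskip

Result 2 follows by conditioning on $G_1,\dots,G_{L-1}$. Indeed, $\mathbb E\|G_n\|$ is bounded, so $V=\mathcal H-W_L$ almost surely has norm $O(L)$. Moreover $\theta=\delta^2e^{-2\mu L}\ge N^{\nu-1}$ for large $L$ if $\nu<1-2\mu/\ln2$.

We prove the Lemma by the saddle point method of Refs.~\cite{bh,johansson,cnv}. The additional point is that almost all energies are regular enough, whatever $V$ is. There are five steps.

\noindent({\it i}) {\em The density.} Let a bar denote the average over the levels $\alpha_1,\dots,\alpha_N$ of $V$. For real $u$, let $v(u)$ be the infimum of all $v>0$ with $\theta\,\overline{|u+iv-\alpha|^{-2}}\le1$, and put $\omega(u)=u+iv(u)$. Biane \cite{biane} proved that
\[
E(u)=\omega+\theta\,\overline{(\omega-\alpha)^{-1}}
\]
is an increasing homeomorphism of the real line, and that $\varrho(E(u))=v(u)/\pi\theta$ is a probability density. Where $v>0$ we have
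\begin{equation}\label{one}
\theta\,\overline{|\omega-\alpha|^{-2}}=1 ,
\end{equation}
so that $v\le1$ and $|u|,|E|\le\|V\|+2$. Define
\[
\varphi=\theta v^2\,\overline{|\omega-\alpha|^{-4}}\in(0,1],\qquad
D=1-\theta\,\overline{(\omega-\alpha)^{-2}} .
\]
Equation (\ref{one}) gives ${\rm Re}\,D=2\varphi$ and $|D-1|\le1$, hence $|D|^2\le4\varphi$. Since $d\omega/dE=1/D$, it follows that
\begin{equation}\label{slopes}
2\varphi\le dE/du\le2,\qquad |d\omega/du|\le\varphi^{-1/2}.
\end{equation}
As long as $|\omega(u')-\omega|\le v/2$, the definition of $\varphi$ gives $\varphi(u')\ge4\varphi/81>\varphi/25$. By (\ref{slopes}) and continuity, this remains true for $|u'-u|\le\ell v$, where $\ell=\sqrt\varphi/10$. In that range
\begin{equation}\label{local}
dE/du'\ge2\varphi/25,\qquad |d\omega/du'|\le5\varphi^{-1/2}.
\end{equation}

\noindent({\it ii}) {\em Good energies.} Put $\varepsilon=\nu/10$, and call $E$ good if $\varrho\ge N^{-\varepsilon}$ and $\varphi\ge N^{-\varepsilon}$. We show that the other energies have $\varrho$-measure $o(1)$.

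The set where $\varrho<N^{-\varepsilon}$ has measure at most $N^{-\varepsilon}(2\|V\|+4)$. Now suppose that $\varrho\ge N^{-\varepsilon}$ and $\varphi<N^{-\varepsilon}$. By (\ref{one}), the weights $p_j=\theta/(N|\omega-\alpha_j|^2)$ sum to one, and $\varphi=\sum_jp_jv^2/|\omega-\alpha_j|^2$. By Markov's inequality, for large $N$ at least half of the weight lies on levels with $|u-\alpha_j|\ge Rv$, where $R=N^{\varepsilon/2}/2$. These levels satisfy
\[
\varrho\,p_j\le\frac{1}{\pi NR\,|u-\alpha_j|},\qquad |u-\alpha_j|\ge N^{-2}.
\]
Using $dE\le2\,du$, the measure of such energies is at most
\[
\frac{4}{\pi R}\int_{N^{-2}\le|x|\le2\|V\|+2}\frac{dx}{|x|}
=O\Big(\frac{\ln N}{R}\Big)\to0 .
\]

\noindent({\it iii}) {\em The kernel.} Fix a good $E=E(u)$, and put
\[
M=Nv^2/\theta=\pi^2N\theta\varrho^2\ge N^{\nu-2\varepsilon}.
\]
Let $f(z)=(z-E)^2/2\theta+\overline{\ln(z-\alpha)}$. Let $\mathcal C$ be the positively oriented union of the loops $u'\pm iv(u')$, $v(u')>0$. It encloses every $\alpha_j$ and meets the line $u+i\mathbb R$ only at $u\pm iv$. The rescaled levels $N\varrho(E)(\lambda_i-E)$ form a determinantal process \cite{bh,johansson}. In the form given in Sec.~1 of Ref.~\cite{cnv}, its kernel is
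\begin{align}
&\frac{\sin\pi(x-y)}{\pi(x-y)}-\frac1{4\pi v}\int_{u+i\mathbb R}\!dz\oint_{\mathcal C}\!dw\,
\frac{e^{N[f(z)-f(w)]}}{z-w}\nonumber\\
&\hspace{2.6cm}\times e^{-\pi[x(z-u)-y(w-u)]/v}.\label{kernel}
\end{align}

\noindent({\it iv}) {\em The double integral is small.} Write $z=u+iv\eta$. Then
\[
\frac{d}{d\eta}N\,{\rm Re}f(z)=-M\eta\,\big[1-\theta\,\overline{|z-\alpha|^{-2}}\big].
\]
By (\ref{one}), the bracket equals $\theta v^2(\eta^2-1)\overline{|\omega-\alpha|^{-2}|z-\alpha|^{-2}}$. It has the sign of $\eta^2-1$, and its modulus is at least $\varphi|\eta^2-1|/\max(1,\eta^2)$. Integrating from $\eta=\pm1$ gives
\begin{equation}\label{line}
N\,{\rm Re}[f(z)-f(\omega)]\le-M\varphi\,(|\eta|-1)^2/4 .
\end{equation}

Next let $w$ be $\omega(u+v\zeta)$ or its conjugate. The function $u'\mapsto{\rm Re}f(\omega(u'))$ has derivative $[E(u')-E]/\theta$, also where $v(u')=0$. It is therefore convex, and (\ref{local}) gives
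\begin{equation}\label{loop}
N\,{\rm Re}[f(w)-f(\omega)]\ge M\varphi\min(\zeta^2,\ell|\zeta|)/25 .
\end{equation}
The last factor in (\ref{kernel}) has modulus at most $e^{\pi|y\zeta|}$, and $|z-w|\ge v|\zeta|$. We keep $x$ and $y$ bounded.

For $|\zeta|\le\ell$, Eq.~(\ref{local}) also gives $|dw|\le5\varphi^{-1/2}v\,d\zeta$ and $v\,\big||\eta|-1\big|\le6\varphi^{-1/2}|z-w|$. Hence
\[
|z-w|^2\ge v^2\sqrt\varphi\,|\zeta|\,\big||\eta|-1\big|/6 .
\]
By (\ref{line}) and (\ref{loop}), this part of the integral contributes $O(\varphi^{-3/4}(M\varphi)^{-1/2})=O(N^{-\nu/4})$ to (\ref{kernel}).

For $|\zeta|>\ell$, Eq.~(\ref{loop}) supplies, for large $N$, a factor $e^{-M\varphi\ell^2/50}$, where $M\varphi\ell^2\ge N^{\nu-4\varepsilon}/100$. All other factors are bounded by powers of $N$. In particular, $\mathcal C$ has length $O(N)$, because by (\ref{one}) each horizontal line meets it at most $2N$ times.

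Thus (\ref{kernel}) tends to the sine kernel, locally uniformly in $x,y$ and uniformly over good $E$. The rescaled levels therefore converge in law to the sine process.

\noindent({\it v}) {\em The histogram.} Unfold the levels by $\mathcal N(E)=N\int_{-\infty}^E\varrho$. By (\ref{local}), $\varrho$ changes only by a relative amount $O(M^{-1}\varphi^{-3/2})\to0$ over a bounded number of spacings around a good $E$. So unfolding and rescaling agree there.

Let $\psi_i\in[0,1]$ be a fixed continuous function of finitely many gap ratios, or unfolded gaps, starting at level $i$. Let $\psi_\infty$ be its mean in the sine process. Let $S_A(E)$ be $A^{-1}$ times the sum of $\psi_i$ over the levels with $0\le\mathcal N(\lambda_i)-\mathcal N(E)\le A$. Each level is counted for an interval of $\mathcal N(E)$ of length at most $A$, so
\[
N^{-1}\sum_i\psi_i\ge\int S_A(E)\,\varrho(E)\,dE .
\]
The sine process is ergodic \cite{soshnikov}. By step ({\it iv}), $\mathbb E(\psi_\infty-S_A)_+\to0$ uniformly over good $E$, as first $N\to\infty$ and then $A\to\infty$. With step ({\it ii}) this gives $\mathbb E(\psi_\infty-N^{-1}\sum_i\psi_i)_+\to0$. The same argument for $1-\psi_i$ gives the opposite bound, and the Lemma is proved.

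We now attach the baths. In Ref.~\cite{mpc} each edge spin is measured along the field and then reset to a state drawn from the Boltzmann distribution. Averaged over the outcomes, this is the map
\[
\mathcal R_{\rm l}\rho=\tfrac12(1+m_{\rm l}\sigma^x_0)\otimes\mathrm{tr}_0\,\rho,\qquad
m_{\rm l}=-\tanh(h/T_{\rm l}),
\]
and likewise $\mathcal R_{\rm r}$ at the right end. We use the same maps, but apply them at Poisson times of rate $\gamma>0$ rather than periodically:
\begin{equation}\label{master}
\dot\rho=-i[\mathcal H,\rho]+\gamma(\mathcal R_{\rm l}\rho-\rho)+\gamma(\mathcal R_{\rm r}\rho-\rho).
\end{equation}
A steady state always exists, and we do not need it to be unique. Its current is the energy supplied per unit time by the left bath,
\[
J=\gamma\,\tr\mathcal H(\mathcal R_{\rm l}\rho-\rho)=-\gamma\,\tr\mathcal H(\mathcal R_{\rm r}\rho-\rho).
\]
Put $a=2h$, $b=2Q$ and $\Delta m=m_{\rm l}-m_{\rm r}$, and define $q\in(0,1)$ by
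\begin{equation}\label{q}
q+\frac1q=\Lambda\equiv\frac{ab}{\gamma^2}+\frac{\gamma^2}{ab}+\frac{4a}{b}+\frac ba .
\end{equation}

\medskip\noindent{\bf Result 3.} {\em There is a constant $C$, depending only on $h$, $Q$ and $\gamma$, such that for every $L\ge4$, every $W$, all temperatures and every steady state,}
\begin{equation}\label{stable}
|J-J_\infty|\le C\big(\|W\|_*+q^L\big),
\end{equation}
{\em where}
\begin{equation}\label{Jinf}
J_\infty=\frac{ab\gamma\,q\,(2a-bq)}{4(\gamma^2+abq)}\,\Delta m .
\end{equation}

Equation (\ref{q}) gives $1/q>b/a$, so the coefficient of $\Delta m$ is positive and heat flows from hot to cold. For $W=0$, the steady state can be studied by free-fermion methods \cite{prosen08,kp}. For $W\ne0$ the equations for the two-point functions no longer close. We therefore look for combinations of these equations in which $W$ enters with bounded total weight. The diagonal structure that we use is like that of the harmonic crystal \cite{rll}. The proof has four steps.

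\noindent({\it i}) {\em Stationarity.} With $S_n=\prod_{k<n}(-\sigma^x_k)$, introduce the Majorana operators $c_{2n+1}=S_n\sigma^z_n$ and $c_{2n+2}=S_n\sigma^y_n$. Put $O_{jk}=\frac i2[c_j,c_k]$ and $C_{jk}=\ave{O_{jk}}$, so that $C_{jj}=0$ and $|C_{jk}|\le1$. Then
\[
\mathcal H_0=\tfrac12\sum_{j=1}^{2L-1}t_jO_{j,j+1},
\]
with $t_j=a$ for odd $j$ and $t_j=b$ for even $j$. We set $t_0=t_{2L}=0$, so that $i[\mathcal H_0,c_j]=t_jc_{j+1}-t_{j-1}c_{j-1}$ for all $j$.

For $j<k$, the left reset acts on observables as follows. It replaces $O_{12}=\sigma^x_0$ by $m_{\rm l}$. It annihilates the other $O_{jk}$ with $j\le2$, since they contain $\sigma_0^y$ or $\sigma_0^z$. It leaves the rest unchanged. The right reset acts in the mirrored way. In a steady state we thus have, for $j<k$,
\begin{align}
&t_jC_{j+1,k}-t_{j-1}C_{j-1,k}+t_kC_{j,k+1}-t_{k-1}C_{j,k-1}+F_{jk}\nonumber\\
&\quad=\gamma\,(1_{j\le2}+1_{k\ge2L-1})\,C_{jk}\nonumber\\
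&\qquad-\gamma m_{\rm l}1_{(j,k)=(1,2)}-\gamma m_{\rm r}1_{(j,k)=(2L-1,2L)},\label{stat}
\end{align}
where $F_{jk}=\ave{i[W,O_{jk}]}$.

The operator $O_{jk}$ acts only on the spins from that of $c_j$ to that of $c_k$. So at most $2|X|+d$ of the operators $O_{j,j+d}$ overlap an interval $X$, and
\begin{equation}\label{F}
\sum_j|F_{j,j+d}|\le2(2+d)\|W\|_* .
\end{equation}
In an equation with index $r$, we write $\approx$ for equality up to $Cr^2\|W\|_*$. By (\ref{F}), this covers any combination with bounded coefficients of the $F_{jk}$ with $k-j\le2r+3$.

\noindent({\it ii}) {\em Relations at one end.} Define
\begin{gather*}
A_r=C_{1,2r},\qquad B_r=C_{2,2r+1},\\
Y_r=C_{1,2r+1},\qquad Z_r=C_{2,2r+2},
\end{gather*}
so that $Y_0=Z_0=0$. Equation (\ref{stat}) at $(1,2r)$ and at $(1,2r+1)$ reads
\begin{align}
\gamma A_r&\approx a(Z_{r-1}-Y_{r-1})+bY_r+\gamma m_{\rm l}\delta_{r1},\label{e1}\\
\gamma Y_r&\approx a(B_r+A_{r+1})-bA_r .\label{e2}
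\end{align}
The first holds for $1\le r\le L-1$. The second, and all the relations below, hold for $1\le r\le L-2$.

Along the antidiagonal $j+k=2r+3$, put $d_j=t_j(C_{j+1,k}-C_{j,k-1})$. For $2\le j\le r+1$, Eq.~(\ref{stat}) becomes
\[
d_j+d_{j-1}+F_{jk}=\gamma B_r\delta_{j2}.
\]
Since $d_{r+1}=0$ and $d_1=a(Z_r-Y_r)$, the alternating sum over $j$ gives
\begin{equation}\label{e3}
\gamma B_r\approx a(Z_r-Y_r).
\end{equation}

The reflected matrix $C'_{jk}=(-1)^{k-j+1}C_{2L+1-k,\,2L+1-j}$ obeys (\ref{stat}) with the two baths exchanged and with $F$ reflected in the same way. Hence the primed quantities satisfy (\ref{e1})--(\ref{e3}) with $m_{\rm r}$ in place of $m_{\rm l}$. The differences $\tilde A_r=A_r-A'_r$, and so on, satisfy them with $\Delta m$ in place of $m_{\rm l}$.

\noindent({\it iii}) {\em A relation between the ends.} Sum (\ref{stat}) along the diagonal $k=j+2r$. Apart from $F$, the left-hand side is a difference of consecutive values of $t_j(C_{j+1,j+2r}+C_{j,j+2r+1})$. The sum therefore telescopes, leaving the end terms $-bA_r+bA'_r$. This gives
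\begin{equation}\label{e4}
-b\tilde A_r\approx\gamma(\tilde Y_r+\tilde Z_r).
\end{equation}
This is the only place where the bulk of the chain enters. By (\ref{F}), the error does not grow with $L$.

\noindent({\it iv}) {\em Solution.} Multiply (\ref{e2}) by $\gamma$, and insert (\ref{e3}) for $\tilde B_r$, (\ref{e1}) for $\tilde A_{r+1}$ and (\ref{e4}) for $\tilde A_r$. We obtain
\begin{equation}\label{e5}
(2a^2+\gamma^2)\tilde Z_r\approx2a^2\tilde Y_r-ab\,\tilde Y_{r+1}.
\end{equation}
Inserting (\ref{e1}) in (\ref{e4}) gives
\[
ab(\tilde Z_{r-1}-\tilde Y_{r-1})+(b^2+\gamma^2)\tilde Y_r+\gamma^2\tilde Z_r\approx-b\gamma\,\Delta m\,\delta_{r1}.
\]
We eliminate $\tilde Z_r$ for $r\ge1$ by (\ref{e5}), and recall that $\tilde Y_0=\tilde Z_0=0$. The result is
\begin{gather}
\tilde Y_{r+1}-\Lambda\tilde Y_r+\tilde Y_{r-1}\approx0\qquad(2\le r\le L-2),\label{rec}\\
\Big(\Lambda+\frac{ab}{\gamma^2}\Big)\tilde Y_1-\tilde Y_2\approx-\frac{2a^2+\gamma^2}{a\gamma}\,\Delta m .\label{bc}
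\end{gather}
In terms of $\chi_r=\tilde Y_{r+1}-q\tilde Y_r$, Eq.~(\ref{rec}) reads $\chi_{r-1}\approx q\chi_r$. Since $|\chi_{L-2}|\le4$ and $\sum_rr^2q^r<\infty$, we have $\tilde Y_2=q\tilde Y_1$ up to the error allowed in (\ref{stable}). To the same accuracy, (\ref{bc}) and (\ref{e5}) give
\[
\tilde Z_1=-\frac{\gamma q\,(2a-bq)}{\gamma^2+abq}\,\Delta m .
\]

Finally, the only terms of $\mathcal H_0$ changed by the left reset are $\frac a2O_{12}$ and $\frac b2O_{23}$, while $W$ contributes at most $2\gamma\|W\|_*$ to $J$. By (\ref{e1}) and (\ref{e3}),
\[
J\approx\frac{a\gamma}2(m_{\rm l}-A_1)-\frac{b\gamma}2B_1\approx-\frac{ab}2Z_1 .
\]
The right end gives $-J\approx-\frac{ab}2Z'_1$. Hence $J\approx-\frac{ab}4\tilde Z_1$, which proves Result 3.

Combining the three results, we reach our main conclusion.

\medskip\noindent{\bf Theorem.} {\em Let $T_{\rm l}\ne T_{\rm r}$. For every sufficiently small $\delta$, the chain (\ref{H}) with the real GOE impurity of Result 1 has GOE statistics, and yet $|J|\ge|J_\infty|/2>0$ for all large $L$. With the random impurity of Result 2 it has GUE statistics, and with probability $1-O(\delta)$ the same bound holds for all large $L$ simultaneously.}
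\medskip

The last assertion follows from Markov's inequality, since $\mathbb E\sup_L\|W\|_*=O(\delta)$.

Result 3 also shows what Fourier's law does require near the integrable point. The current can vanish as $L\to\infty$ only if $\liminf\|W\|_*\ge|J_\infty|/C$. Thus a weak longitudinal field on a single site never destroys ballistic transport, and a uniform field $h_z$ cannot do so before $L$ is of order $1/|h_z|$.

The separation between the two onsets is also present in homogeneous chains. Place the same matrix $\delta e^{-\mu n}G_n$ on {\em every} interval of $n$ sites. Then $\|W\|_*=O(\delta L)$ almost surely, while $G_L$ occurs exactly once, so the Lemma still applies. If $\delta$ depends on $L$, the statistics are GUE as soon as $\delta\ge e^{-\mu'L}$ with $\mu+\mu'<\frac12\ln2$. The current tends to $J_\infty$ as long as $\delta L\to0$. The chain is therefore both chaotic and ballistic over an exponentially wide range of couplings.

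It remains to ask whether chaos is at least necessary for normal conduction. Consider, for any field direction, the total energy current $\hat J=\sum_nJ_n$ of the isolated chain. Its infinite temperature correlation function
\[
\xi(t)=\lim_{L\to\infty}L^{-1}2^{-L}\,\tr\hat J(t)\hat J
\]
gives the conductivity through the Green--Kubo integral. By Duhamel's formula, an impurity changes $\hat J(t)$ in norm by at most $\int_0^t\|[W,\hat J(s)]\|\,ds$, where $\hat J(s)$ evolves without the impurity. The Lieb--Robinson bound \cite{lr} makes this at most $C(t)\|W\|_*$. The impurity's own contribution to the current operator is also bounded in norm. Since $2^{-L}\tr\hat J^2=O(L)$, the limit $\xi(t)$ is unchanged. By Result 1, exactly the same conductivity therefore occurs with a GOE spectrum and with a Poisson spectrum. In particular, if the tilted-field chain has a finite conductivity, as the data of Ref.~\cite{mpc} indicate, then so does a chain with Poisson statistics.

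A similar statement holds for any bath protocol, including the periodic one. Applying only the step $n=L$ of the construction in Result 1 already imposes the chosen statistics. It changes the state at time $t$ by at most $2t\delta e^{-\mu L}$ in trace norm. No run of subexponential duration can detect this change in the profile or in the current.

To conclude, random-matrix level statistics do not imply Fourier's law, and the Green--Kubo conductivity puts no constraint on which of the three statistics occurs. We have not proved Fourier's law for the uniform tilted-field chain, and our impurities have exponential tails rather than strictly finite range. The results show that a derivation of that law must use how strongly the conservation laws are broken along the chain, because the spacing distribution does not contain this information.

\end{document}
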